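# Correspondence Theorems for Conditions in Special Position

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the general correspondence theorem of Gross, the solutions of an enumerative problem defined by evaluation maps tropicalize to a tropical intersection product, provided that the conditions are replaced by generic translates. We determine what remains true without this proviso. Over a bounded component of the tropical solution set, the tropicalized solutions arise from the intersection product by dividing its points into groups, moving two points of a group towards each other finitely many times, and contracting each group towards its barycenter. Unbounded components require one further move. This holds in all dimensions and characteristics. If the value group is $\mathbb Q$, then conversely every pair of configurations related in this way comes from an enumerative problem.

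## 1 Introduction

Since the work of Mikhalkin [Mik05] and of Nishinou and Siebert [NS06], many counts of algebraic curves can be read off from tropical pictures. Gross [Gro14] isolated a general mechanism behind such results. Suppose that the objects to be counted form a subscheme of a torus, and that the conditions are pulled back along torus morphisms. Then the solutions tropicalize to the corresponding tropical intersection product $\mathfrak W$, once the conditions have been replaced by generic translates with the same tropicalization. Later correspondence theorems, such as those of [Ran15, Tyo15, CK26], also count with conditions in general position.

For conditions in special position, the tropicalized solutions form a configuration $\mathfrak U$ that can differ from $\mathfrak W$. Osserman and Payne [OP13] showed that the two agree wherever the tropical intersection is proper. Osserman and Rabinoff [OR13] showed that they have equally many points on each connected component of the tropical solution set, after compactifying if necessary, and He [He16] extended this to a rational equivalence for intersections of any dimension. These results do not locate the points inside a component. That question has been studied for plane curves, where Morrison [Mor14], following Brugallé and López de Medrano [BL12], found a necessary condition in terms of linear equivalence. Realizability results for plane curves were obtained in [LS18, Suk22].

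In this paper we find the exact relation between $\mathfrak W$ and $\mathfrak U$. Its main ingredient is the *transfer*, which moves two points towards each other by the same amount. Over a bounded component, $\mathfrak U$ is obtained by dividing $\mathfrak W$ into groups and applying to each group finitely many transfers and a strict contraction towards its barycenter. Over an unbounded component, the points may in addition drift in unbounded directions or escape. This is Theorem 4.2, which needs no genericity, no smoothness and no assumption on the characteristic. Theorem 4.5 is the converse: for rational configurations, every pair related by these moves with rational parameters occurs, with exactly the given points and multiplicities. So for value group $\mathbb Q$, for instance over the Puiseux series or $\mathbb C_p$, there is no further general constraint.

The converse has two limits. It prescribes $\mathfrak W$, $\mathfrak U$ and a cone of allowed unbounded directions, but not the tropicalization of the whole moduli space. It also needs the rationality assumption, as Section 5.1 shows.

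For a polynomial in one variable, our relation reflects the familiar fact that Newton polygons rise under specialization. Transfers are the $T$-transforms of majorization theory, and the order they generate is called chain majorization [MOA11, Ch. 15]. Our factorization of matrices into transfers is modeled on Johansen's theorem on interior points of the semigroup of embeddable stochastic matrices [Joh73]. We need a version with rational parameters that is stable under perturbation, and prove it from scratch. The auxiliary curve in Section 4.1 adapts the use of modifications in [BL12, Mor14], and the gluing in Section 4.2 is a quantitative form of the Cartan factorization used in rigid patching.

Section 2 fixes the setting and defines the moves. Section 3 contains the linear algebra. In Section 4 we prove the two theorems, and in Section 5 we give consequences and examples.

## 2 Preliminaries

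Throughout, $(K,\nu)$ is an algebraically closed field of any characteristic with a nontrivial real valuation. It has valuation ring $R$, residue field $\kappa$ and value group $\Gamma$. We normalize $\nu$ so that $\mathbb Q\subseteq\Gamma$, and fix a homomorphism $\mathbb Q\to K^*$, $\gamma\mapsto t^\gamma$, with $\nu(t^\gamma)=\gamma$. A torus $T$ has cocharacter lattice $N$ and tropicalization $\mathfrak T=N_{\mathbb R}$. Thus $t^x\in T(K)$ is defined for $x\in N_{\mathbb Q}$. We refer to [MS15] for basic tropical geometry.

### 2.1 Enumerative Problems

An *enumerative problem* consists of a morphism of tori $\operatorname{ev}:T\to T'$ and pure-dimensional closed subschemes $M\subseteq T$ and $P\subseteq T'$ with
$$\dim M+\dim P=\dim T'>0.$$
Several evaluation maps and conditions are covered by taking products. The *solutions* are the points of $M\cap\operatorname{ev}^{-1}P$. An isolated solution $x$ has an intersection multiplicity $\operatorname{mult}(x)>0$, namely that of $M\times P$ with the graph of $\operatorname{ev}$ [Ful98, §7.1]. We put
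$$\mathfrak U=\sum_{x\text{ isolated}}\operatorname{mult}(x)[\operatorname{trop}x],\qquad \mathfrak W=\mathfrak{ev}^*(\operatorname{Trop}P)\cdot\operatorname{Trop}M.$$
Both cycles are supported on the *tropical solution set*
$$\mathfrak F=|\operatorname{Trop}M|\cap\mathfrak{ev}^{-1}|\operatorname{Trop}P|.$$

**Theorem 2.1** ([Gro14, Thm. 4.4]). *There is a dense open set $W\subseteq T'_\kappa$ such that $\operatorname{Trop}(M\cap\operatorname{ev}^{-1}(pP))=\mathfrak W$ for all $p\in T'(R)$ with reduction in $W$.*

Gross assumes that $\operatorname{char}K=0$ and that the evaluation maps are dominant. Neither is needed for this statement. By [OP13, Thm. 5.3.3], in any characteristic, the intersection of a pure-dimensional subscheme of a torus with a generic $R$-integral translate of another tropicalizes to their stable tropical intersection. Apply this to the graph of $\operatorname{ev}|_M$ and to $T\times P$.

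### 2.2 Specializations of Configurations

A *configuration* is a finite multiset in $\mathfrak T$, or equivalently an effective zero-cycle. Let $F\subseteq\mathbb R$ be a subfield, and let $\sigma\subseteq\mathfrak T$ be a rational polyhedral cone, which may contain lines. We consider three moves.

- A *transfer* replaces two points $a,b$ by $(1-\lambda)a+\lambda b$ and $\lambda a+(1-\lambda)b$, where $\lambda\in F\cap[0,\frac12]$.
- A *contraction* replaces every point $a$ by $o+\mu(a-o)$, where $o$ is the barycenter and $\mu\in F\cap(0,1)$.
- A *drift* chooses a face $\varphi$ of $\sigma$ and adds to each point a vector in the relative interior of $\varphi$, which may depend on the point. If $\varphi\ne\{0\}$, it may also delete points.

**Definition 2.2.** A configuration $\mathfrak U$ is a *$\sigma$-specialization* of $\mathfrak W$ over $F$ if there are decompositions $\mathfrak W=\sum\mathfrak W_i$ and $\mathfrak U=\sum\mathfrak U_i$ such that each $\mathfrak U_i$ arises from $\mathfrak W_i$ by finitely many transfers, followed by a contraction and a drift. We call the $\mathfrak W_i$ the *groups*.

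For $\sigma=\{0\}$, drifts do nothing. Every configuration is a specialization of itself, with groups of size one.

We write an ordered configuration as a column $x\in\mathfrak T^n$, so that real $n\times n$ matrices act on it. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathbb R^n$. The *roots* $\alpha=\varepsilon_i-\varepsilon_j$, $i\neq j$, span a hyperplane $V$. Transfers are the matrices $I-\lambda\alpha\alpha^{\mathsf T}$. A contraction fixes $(1,\dots,1)$ and is the scalar $\mu$ on $V$, so it commutes with transfers. We identify these matrices with their restrictions to $V$.

We will use the following standard fact twice.

**(P)** *A positive definite symmetric matrix with nonpositive off-diagonal entries and connected underlying graph has an inverse with strictly positive entries.*

To see this, write the matrix as $c(I-A)$, with $A$ nonnegative, irreducible and of spectral radius less than $1$, and expand the inverse in a geometric series.

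## 3 Products of Transfers

In Sections 3.1 and 3.2 we assume $n\ge2$. For a root $\alpha$ put $E_\alpha(b)=I+b\alpha\alpha^{\mathsf T}$. If $b\ge0$, this is the inverse of the transfer with $\lambda=b/(1+2b)$.

A *word* is a sequence of letters $(\alpha_1,b_1),\dots,(\alpha_m,b_m)$ with roots $\alpha_k$ and parameters $b_k\in\mathbb Q_{>0}$. Its *product* is $E_{\alpha_m}(b_m)\cdots E_{\alpha_1}(b_1)$. The closure in $\operatorname{GL}(V)$ of the set of all such products is a monoid $\mathcal E$. We denote its interior by $\mathcal E^\circ$.

### 3.1 Laplacians

The matrices $\alpha\alpha^{\mathsf T}$, one for each pair $\{i,j\}$, form a basis of the symmetric endomorphisms of $V$. A *Laplacian* is a linear combination of them with nonnegative coefficients, called conductances. It is *connected* if the pairs with positive conductance form a connected graph on $\{1,\dots,n\}$, and *full* if all conductances are positive.

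**Lemma 3.1.** *If $\Lambda$ is a connected Laplacian, then $I+\Lambda\in\mathcal E^\circ$. In particular, $\mathcal E^\circ$ contains all scalars greater than $1$.*

*Proof.* By the Lie product formula, $e^L\in\mathcal E$ for every Laplacian $L$. By (P), applied on $\mathbb R^n$,
$$L=\log(I+\Lambda)=\int_0^1\bigl(I-(I+s\Lambda)^{-1}\bigr)\frac{ds}{s}$$
is a full Laplacian. Fullness is an open condition on symmetric endomorphisms. So we can choose a symmetric $L_1$ near $L/3$, commuting with $L$ and with simple eigenvalues on $V$, such that $L_1$ and $L-2L_1$ are full.

Consider the map $(A,B)\mapsto AB$ from pairs of symmetric endomorphisms to $\operatorname{End}(V)$, at the point $A=B=e^{L_1}$. In an orthonormal eigenbasis, with eigenvalues $a_i>0$, its differential has entries $\dot A_{ij}a_j+a_i\dot B_{ij}$. It is surjective because $a_i^2\ne a_j^2$ for $i\ne j$. All symmetric endomorphisms near $e^{L_1}$ are exponentials of full Laplacians. Hence $e^{2L_1}\in\mathcal E^\circ$, and so $e^L=e^{2L_1}e^{L-2L_1}\in\mathcal E^\circ$.

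Finally, the Laplacian with all conductances equal to $c$ is the scalar $nc$ on $V$. ∎

### 3.2 Flexible Words

We need a perturbed version of the product of a word. Fix its roots. For $b\in\mathbb R^m$ and $\pi=(\beta,X_0,Y)\in\mathbb R\times\operatorname{End}(V)^2$ define
$$X_1=E_{\alpha_1}(b_1)X_0+Y,\qquad X_k=E_{\alpha_k}(b_k)X_{k-1}+\beta(X_{k-1}-X_{k-2})\quad(k\ge2),\tag{1}$$
and put $\Phi(b,\pi)=X_m$. At $\pi_0=(0,I,0)$ this is the ordinary product.

**Definition 3.2.** A word with parameters $b^0$ and product $A_0$ is *flexible* if there is a rational map $(\pi,A)\mapsto b(\pi,A)$, defined over $\mathbb Q$ and regular at $(\pi_0,A_0)$, such that
$$b(\pi_0,A_0)=b^0\qquad\text{and}\qquad\Phi(b(\pi,A),\pi)=A.$$

**Lemma 3.3.** *There are flexible words with product arbitrarily close to $I$.*

*Proof.* Define vectors $r_{k,l}\in V$ by $r_{k,k-1}=0$, $r_{k,k}=\alpha_k$, and the second recursion in (1) for $l>k$. Put $r_k=r_{k,m}$ and $\xi_k=\alpha_k^{\mathsf T}X_{k-1}$. Then $r_k$ does not depend on $b_1,\dots,b_k$, and $\xi_k$ does not depend on $b_k,\dots,b_m$. By linearity, adding $\epsilon$ to the single parameter $b_k$ has the exact effect
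$$\Phi\mapsto\Phi+\epsilon\,r_k\xi_k,\qquad r_j\mapsto r_j+\epsilon\,(\alpha_k^{\mathsf T}r_{j,k-1})\,r_k\quad(j<k).\tag{2}$$

*The word.* Choose a basis of $V$ consisting of roots. The word has one *block* for each of them. We describe the block for $\alpha=\varepsilon_1-\varepsilon_2$; the others are obtained by renumbering. It consists of $n-1$ *marked* letters with root $\alpha$, each followed by a *string*
$$(\alpha,d_2),\ (\varepsilon_1-\varepsilon_3,d_3),\ (\varepsilon_3-\varepsilon_2,d_3'),\ \dots,\ (\varepsilon_1-\varepsilon_n,d_n),\ (\varepsilon_n-\varepsilon_2,d_n'),$$
where $d_i'=d_i/(1-d_i)$. The marked parameters and the $d_i$ of all strings are chosen independently.

For $h_i=E_{\varepsilon_i-\varepsilon_2}(d_i')E_{\varepsilon_1-\varepsilon_i}(d_i)$ one computes
$$h_i\alpha=(1+d_i)\alpha,\qquad (h_i^{\mathsf T}\alpha)_i=\frac{2d_i^2}{1-d_i}.$$
By the first identity, at $\pi_0$ the vectors $r_k$ of the marked letters of a block $B$ are nonzero multiples of one rational vector $r_B$.

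For general parameters, the covectors $\xi_k$ of these letters form a basis of $V^*$ at $\pi_0$. This is a Zariski open condition, so it suffices to check one real choice. Set all parameters of the block equal to zero, except for $d_{j+2}\in(0,1)$ and $d_{j+2}'$ in the $j$-th string, $1\le j\le n-2$. Up to a common invertible matrix, the $\xi_k^{\mathsf T}$ are then
$$\alpha,\quad h_3^{\mathsf T}\alpha,\quad h_3^{\mathsf T}h_4^{\mathsf T}\alpha,\quad\dots$$
Their last nonzero coordinates are in positions $2,3,4,\dots$, so they are independent.

Now fix general, small, positive rational parameters. At $\pi_0$, each $r_{k,l}$ with $l\ge k$ is close to $\alpha_k$. In particular, the $r_B$ form a basis of $V$. Given $(\pi,A)$ near $(\pi_0,A_0)$, we adjust the parameters in two passes.

*First pass.* We restore each marked $r_j$ to its original value at $\pi_0$, treating the marked letters from last to first. In the string following $j$, consider the $n-1$ letters $k$ with roots $\varepsilon_1-\varepsilon_i$, $2\le i\le n$. These roots form a basis, and none is orthogonal to $\alpha$. So the corresponding $r_k$ form a basis, and $\alpha_k^{\mathsf T}r_{j,k-1}\ne0$.

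Write the required change of $r_j$ as $\sum c_kr_k$. In increasing order of $k$, add $c_k/(\alpha_k^{\mathsf T}r_{j,k-1})$ to $b_k$, using the current value of the denominator. By (2), this adds exactly $c_kr_k$ to $r_j$. It does not affect $r_l$ for $l\ge k$.

*Second pass.* Write $A-\Phi=\sum_Br_B\omega_B$ with $\omega_B\in V^*$, and treat the blocks from first to last. On reaching $B$, expand $\omega_B=\sum c_k\xi_k$ in the current covectors of its marked letters. Go through these letters in decreasing order. If currently $r_k=\rho\,r_B$, add $c_k/\rho$ to $b_k$.

By (2), this adds $c_kr_B\xi_k$ to $\Phi$ and keeps the earlier marked $r_j$ of the block in $\mathbb Rr_B$. It changes neither their $\xi_j$ nor the vectors $r_l$ of later blocks. At the end, $\Phi=A$.

All these operations are rational over $\mathbb Q$. At $(\pi_0,A_0)$ their denominators are nonzero and all adjustments vanish. ∎

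**Proposition 3.4.** *Let $g\in\mathcal E^\circ$ be defined over $F$. Then $g$ is a finite product of matrices $E_\alpha(b)$ with $b\in F_{>0}$. If $F=\mathbb Q$, then $g$ is the product of a flexible word.*

*Proof.* Take a flexible word whose product $A_0$ is so close to $I$ that $A_0^{-1}g\in\mathcal E$. Take a second word whose product $h$ is so close to $A_0^{-1}g$ that the map $b(\pi,A)$ of the first word is regular and positive at $(\pi_0,gh^{-1})$. The second word, followed by the first with parameters $b(\pi_0,gh^{-1})$, is the required factorization.

If $g$ is rational, this word is flexible. Indeed, let $l$ be the length of the word for $h$. Keep its parameters fixed, and for the remaining letters use $b(\pi',Ah^{-1})$ with $\pi'=(\beta,\,X_lh^{-1},\,\beta(X_l-X_{l-1})h^{-1})$. ∎

**Corollary 3.5.** *Let $\Lambda$ be a Laplacian with conductances in $F$.*

1. *The matrix $(I+\Lambda)^{-1}$ is a finite product of transfers over $F$. In particular, so is every contraction over $F$.*
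2. *If $\Lambda$ is connected, then $(I+\Lambda)^{-1}$ is a contraction times a finite product of transfers, all over $F$.*
3. *Replacing some points of a configuration by their barycenter is a finite product of transfers over $\mathbb Q$.*

*Proof.* For (1), apply Lemma 3.1 and Proposition 3.4 to each connected component. For (2), note that $\mu(I+\Lambda)\in\mathcal E^\circ$ for rational $\mu<1$ close to $1$. For (3), suppose that there are $m$ points. By induction we may assume that the first $m-1$ coincide. For $i=1,\dots,m-1$ in turn, apply the transfer with $\lambda=1/(m-i+1)$ to the points $i$ and $m$. ∎

### 3.3 Motions

To realize a specialization we will run it backwards, pushing pairs of points apart. On an algebraic curve, a point keeps moving after it has been pushed. The next definition accounts for this.

**Definition 3.6.** A *motion* of length $s\ge0$ consists of a rational number $\beta\in(0,\frac12]$, columns $x_{-1},x_0,\dots,x_s\in N_{\mathbb Q}^n$, and, for $1\le k\le s$, roots $\alpha_k$, numbers $\gamma_k\in\mathbb Q_{\ge0}$ and vectors $\eta_k\in N_{\mathbb Q}$, such that
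$$x_k-x_{k-1}=\beta(x_{k-1}-x_{k-2})+\alpha_k\eta_k,\qquad\alpha_k^{\mathsf T}x_{k-1}=\gamma_k\eta_k.\tag{3}$$
It is *admissible* if $c=16^s\beta$ satisfies $c\le1$, and $c\le\gamma_k$ whenever $\gamma_k\ne0$.

**Proposition 3.7.** *Let $u'$ arise from $w\in N_{\mathbb Q}^n$ by finitely many transfers and a contraction, all over $\mathbb Q$. Let $\varphi$ be a face of $\sigma$, and let $u\in N_{\mathbb Q}^n$ be such that all $u_l-u'_l$ lie in the relative interior of $\varphi$. Then there are an admissible motion and a rational $L\ge12$ such that, with $a=x_{-1}-x_0$,*
$$x_s=w,\qquad x_0+La=u,\qquad a\in\sigma^n,$$
*and $a_l\ne0$ whenever $u_l\ne u_l'$.*

*Proof.* We first find an admissible motion with $x_{-1}=x_0=u'$ and $x_s=w$. For $n=1$ take $s=0$. Otherwise translate the barycenter to $0$. Splitting the contraction into rational factors, we obtain columns
$$u'=y_0,\ y_1,\ \dots,\ y_e=w,\qquad y_{i-1}=\mu_iS_iy_i,$$
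where $0<\mu_i<1$ and $S_i$ is a transfer, possibly the identity. By Lemma 3.1 and Proposition 3.4, each scalar $\mu_i^{-1}$ is the product of a flexible word.

Suppose that for all small rational $\beta>0$ we have a motion ending at $y_{i-1}$ whose last difference is $Hy_{i-1}$, where $H\in\operatorname{End}(V)$ is rational and bounded as $\beta\to0$. We start with $H=0$. Put $y=\mu_iy_i$ and $S_i=I-\lambda\alpha\alpha^{\mathsf T}$. If $\lambda>0$, append the step with root $\alpha$ and
$$\eta=\lambda\alpha^{\mathsf T}y,\qquad\gamma=(1-2\lambda)/\lambda.$$
It satisfies (3) and ends at $X_0y$, where $X_0=I+\beta HS_i$. Put $\pi=(\beta,X_0,\beta(X_0-S_i))$. If $\lambda=0$, omit this step and put $\pi=(\beta,I,\beta H)$.

In both cases $\pi\to\pi_0$ as $\beta\to0$. Now append the columns $X_ky$ given by (1), using the flexible word for $\mu_i^{-1}$ with parameters $b=b(\pi,\mu_i^{-1}I)$. They satisfy (3) with $\gamma_k=1/b_k$, they end exactly at $y_i$, and the last difference again has the required form.

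The length of the resulting motion does not depend on $\beta$, and its nonzero $\gamma_k$ are bounded away from $0$. It is therefore admissible for small $\beta$.

Now fix $\beta$, the $\alpha_k$ and the $\gamma_k$. If $x_s$ and $a=x_{-1}-x_0$ are prescribed, then (3) is a square linear system for $x_0,\dots,x_{s-1},\eta_1,\dots,\eta_s$, the same in each coordinate of $N_{\mathbb Q}$. It is invertible. Indeed, for $x_s=a=0$, pair the first equation in (3) with $\beta^{-k}x_{k-1}$ and sum by parts. This gives
$$\sum_{k=1}^s\beta^{-k}\bigl(|x_k-x_{k-1}|^2+\gamma_k|\eta_k|^2\bigr)=0,$$
so all $x_k$ vanish, and hence all $\eta_k$.

Thus every $a$ determines an admissible motion with $x_s=w$, and $x_0=u'+Ga$ for a fixed rational matrix $G$. Take $a=(LI+G)^{-1}(u-u')$. The entries of $La$ lie in the span of $\varphi$ and tend to those of $u-u'$ as $L\to\infty$. So every large rational $L$ works. ∎

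## 4 Relating Algebraic and Tropical Solutions

### 4.1 From Enumerative Problems to Specializations

We begin by joining the given condition to a generic one. We call the last coordinate of $\mathfrak T\times\mathbb R$ the *height*. For a tropical curve $\mathfrak Z$ in this space, let $\mathfrak Z_\tau$ be its stable intersection with $\mathfrak T\times\{\tau\}$. This configuration depends continuously on $\tau$.

**Proposition 4.1.** *For every enumerative problem there is a $\Gamma$-rational tropical curve $\mathfrak Z\subseteq\mathfrak T\times\mathbb R$ with positive weights such that:*

1. *its points of positive height lie over $\mathfrak F$;*
2. *$\mathfrak Z_0=\mathfrak W$;*
3. *its upward vertical rays, counted with weights, lie over the configuration $\mathfrak U+\mathfrak U'$, where $\mathfrak U'$ consists of tropicalizations of non-isolated solutions.*

*Proof.* Let $f:M\times P\to T'$ be given by $f(x,y)=\operatorname{ev}(x)y^{-1}$. Its fiber over $p$ is $M\cap\operatorname{ev}^{-1}(pP)$. It is finite and flat, possibly of degree $0$, over a dense open set $O\subseteq T'$. Over $O$, intersection multiplicities are therefore lengths.

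Embed $T'=\mathbb G_m^d$ in $\mathbb A^d$. Choose $1+a\in O\cap T'(R)$ with $a\neq0$ and with reduction in the set $W$ of Theorem 2.1. Let $\ell$ be the part of the line $z\mapsto1+za$ that lies in $T'$. The components of $f^{-1}\ell$ that dominate $\ell$ are curves. Let $C$ be their sum, each taken with its intersection multiplicity. Taking closures, we regard $C$ as a cycle on $T\times\mathbb A^1$ with coordinates $(x,z)$.

Every component of $f^{-1}\ell$ has dimension at least one. So a component passing through an isolated point of a fiber dominates $\ell$. By functoriality of intersection products [Ful98, Thm. 6.5], the multiplicity of such a point equals its coefficient in the corresponding fiber of $C$.

Let $\mathfrak Z$ be the tropicalization of the restriction of $C$ to $T\times\mathbb G_m$. If $\nu(z)>0$, then $\operatorname{trop}(1+za)=0$, which gives (1). By Theorem 2.1, applied to the components of $C$, the slice $\mathfrak Z_\tau$ for $\tau\in\Gamma$ is the tropicalization of the fiber of $C$ over a generic $z$ of valuation $\tau$. For $\tau=0$, the point $1+za$ lies in $O$ and reduces into $W$. This gives (2).

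Finally, pass to smooth projective models of the components of $C$. As $z\to0$, the fibers converge to the divisor of zeros of $z$, with multiplicities, by continuity of roots. Near a zero that maps into $T$, the function $\operatorname{trop}x$ is constant. Near any other zero it tends to infinity. So the points of $\mathfrak Z_\tau$ that stay bounded as $\tau\to\infty$ form the tropicalization of the fiber of $C$ over $0$. This proves (3). ∎

**Theorem 4.2.** *Consider any enumerative problem. Let $\mathfrak C$ be a union of connected components of $\mathfrak F$, let $\sigma$ be a rational polyhedral cone containing the direction of every ray in $\mathfrak C$, and let $F\subseteq\mathbb R$ be a field containing $\Gamma$.*

*If all solutions over $\mathfrak C$ are isolated, then $\mathfrak U|_{\mathfrak C}$ is a $\sigma$-specialization of $\mathfrak W|_{\mathfrak C}$ over $F$. In general, $\mathfrak U|_{\mathfrak C}$ is a subconfiguration of such a specialization. If $\mathfrak C$ is bounded, then all solutions over it are isolated, and one can take $\sigma=\{0\}$.*

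*Proof.* The last assertion holds because every connected component of a tropical variety of positive dimension is unbounded.

Let $\mathfrak Z$ be as in Proposition 4.1. Let $\mathfrak Y$ be a connected component of its part of positive height that lies over $\mathfrak C$ and is not entirely horizontal. Each such $\mathfrak Y$ will give one group.

*A network.* Choose heights $\tau_1>\dots>\tau_s>\tau_{s+1}=0$ in $\Gamma$, with $s\ge1$, that include the heights of all vertices of $\mathfrak Y$. Subdivide $\mathfrak Y$ at these heights. Replace each non-horizontal edge of weight $\omega$ and primitive direction $(v,k)$, $k>0$, by $\omega k$ parallel *strands* of direction $(v/k,1)$.

By balancing, each vertex has as many strands above it as below it. So we can join the strands into $n$ *paths* from height $0$ to height $\infty$. We give these paths separate endpoints at height $0$, with positions $w_1,\dots,w_n\in\mathfrak T$. By Proposition 4.1(2), the endpoints for all $\mathfrak Y$ together form $\mathfrak W|_{\mathfrak C}$. The other vertices are called *inner*.

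Give a strand between heights $\tau_{k+1}$ and $\tau_k$ the conductance $1/\ell_k$, where $\ell_k=\tau_k-\tau_{k+1}$. Give a bounded horizontal edge the conductance equal to its weight divided by its lattice length. Let $c_{yy'}\in F$ be the total conductance between two vertices, and let $x(y)\in\mathfrak T$ be the position of $y$. Balancing at an inner vertex $y$ reads
$$\sum_{y'}c_{yy'}\bigl(x(y)-x(y')\bigr)=\sum_\rho s_\rho.\tag{4}$$
Here $\rho$ runs over the unbounded strands and unbounded horizontal edges at $y$, and $s_\rho\in\sigma$ is the $\mathfrak T$-component of the weighted direction of $\rho$.

The inner vertices span a connected graph, and some of them are adjacent to endpoints. So the matrix of (4) on the inner vertices satisfies the hypotheses of (P). Let $h$ be the solution of (4) with right-hand side $0$ and boundary values $w$. Then, for every inner vertex,
$$x(y)=h(y)+\sum_\rho g_{y\rho}s_\rho\qquad\text{with all }g_{y\rho}>0,\tag{5}$$
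where the sum now runs over all $\rho$ in $\mathfrak Y$.

*Transfers and contraction.* Let $h_k\in\mathfrak T^n$ list the values of $h$ on the paths at height $\tau_k$, so that $h_{s+1}=w$. Fix $k\le s$ and consider the subnetwork on the vertices of height at least $\tau_k$. Call a vertex *terminal* if it has height $\tau_k$ and lies on a path. At every other vertex, $h$ is the weighted average of its values at the neighbors in the subnetwork.

Eliminate these other vertices one at a time. This is the star–mesh transformation: a vertex with conductances $c_i$ to its neighbors is replaced by conductances $c_ic_j/\sum_lc_l$ between them. It preserves connectedness, and it leaves conductances $c'_{yy'}\in F_{\ge0}$ between the terminals. If $m_y$ paths pass through the terminal $y$, the equation for $h$ at $y$ becomes
$$\frac1{m_y}\sum_{i\text{ through }y}h_{k+1,i}=h(y)+\frac{\ell_k}{m_y}\sum_{y'}c'_{yy'}\bigl(h(y)-h(y')\bigr).$$

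Define a Laplacian $\Lambda_k$ on the set of paths. Paths through distinct terminals $y,y'$ get conductance $\ell_kc'_{yy'}/(m_ym_{y'})$, and paths through the same terminal get conductance $1$. Let $\Pi_k$ be the matrix that averages over the paths through each terminal. The last equation says that
$$h_k=(I+\Lambda_k)^{-1}\Pi_kh_{k+1}.$$
The Laplacian $\Lambda_s$ is connected, since for $k=s$ the subnetwork contains all inner vertices. By Corollary 3.5, $h_1$ arises from $w$ by finitely many transfers and a contraction. For $n=1$ this is trivially true.

*Drift.* Let $\varphi$ be the smallest face of $\sigma$ containing all $s_\rho$. By (5), the position of the $l$-th path at height $\tau_1$ differs from $h_{1,l}$ by a vector in the relative interior of $\varphi$. Delete the paths whose last strand is not vertical. If there is such a path, then some $s_\rho\ne0$, so $\varphi\ne\{0\}$. By Proposition 4.1(3), the remaining positions for all $\mathfrak Y$ together form $(\mathfrak U+\mathfrak U')|_{\mathfrak C}$. ∎

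### 4.2 From Specializations to Enumerative Problems

We now turn a motion into an analytic curve. Until the proof of Theorem 4.5 we assume that $K$ is complete, and we use basic rigid geometry as in [FP04].

A *cover* of a closed disc or annulus in the $z$-line will mean a finite flat map to it, split into numbered *sheets* over each boundary circle. A cover is reduced, so its ring of functions is complete for the supremum norm. We write $\nu(f)$ for the minimal valuation of the values of $f$. For a cover of a disc, this minimum is attained over the boundary, as one sees from the characteristic polynomial of $f$. Over a boundary circle, $\varepsilon_l$ denotes the characteristic function of the $l$-th sheet. Equations such as $\psi=\chi\cdot(1+h)$ between maps to $T$ are read coordinatewise.

Fix an admissible motion, and let $c=16^s\beta$. For a rational $\delta>0$ put
$$m_k=4^k-1,\qquad\tau_k=\delta(\beta^k+\dots+\beta^s),\qquad\theta_k=m_k\tau_k\qquad(1\le k\le s+1),$$
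so that $\tau_{s+1}=\theta_{s+1}=0$. For $1\le k\le s$ we have $\tau_{k+1}\le\beta\tau_k$, and hence
$$\tau_k\le2\delta\beta^k,\qquad\theta_{k+1}\le\tau_k/2,\qquad m_{k+1}\theta_{k+1}<c\,\theta_k/2.\tag{6}$$
Choose $\delta$ such that all entries of the columns
$$v_k=\frac{x_{k-1}-x_k}{\delta\beta^k}\qquad(0\le k\le s)$$
lie in $6m_1\cdots m_sN$. Let $\chi_k$ be the map to $T$ given on the $l$-th sheet by the monomial
$$\chi_{k,l}=t^{x_{k,l}}\,(z/t^{\tau_{k+1}})^{v_{k,l}}.$$

**Construction 4.3.** Fix $1\le k\le s$, and write $m=m_k$, $\theta=\theta_k$ and $\alpha_k=\varepsilon_i-\varepsilon_j$. We construct a cover $U_k$ of degree $n$ of the annulus $\theta_{k+1}\le\nu(z)\le\theta$, with a map $\psi_k:U_k\to T$ that interpolates between $\chi_{k-1}$ and $\chi_k$.

Put $Z=(z/t^{\tau_k})^m$. On the inner circle $\nu(z)=\theta$ we have $\nu(Z)=(m-1)\theta$. On the outer circle we have $-\theta\le\nu(Z)\le-\theta/2$. Moreover,
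$$\chi_{k-1,l}=t^{x_{k-1,l}}Z^{v_{k-1,l}/m},\qquad\chi_{k,l}=t^{x_{k-1,l}}Z^{v_{k,l}/m}.$$
With $\eta=\eta_k/(m\delta\beta^k)$ and $\gamma=\gamma_km\delta\beta^k$, equations (3) become
$$v_k=v_{k-1}-m\alpha_k\eta,\qquad x_{k-1,i}-x_{k-1,j}=\gamma\eta.$$
In particular $\eta\in6N$. By (6) and admissibility, either $\gamma=0$ or $\gamma\ge c\theta/2$. If $\gamma>0$, let $q=t^\gamma$. If $\gamma=0$, let $q$ be a root of $q^2-q+1$, so that $q^6=(1-q)^6=1$. In both cases $\nu(1-q)=0$ and $q^\eta=t^{\gamma\eta}$.

Let $U_k$ consist of one copy of the annulus for each $l\ne i,j$, together with the double cover
$$y(y-1)=Z\bigl(q+(1-q)y\bigr).$$
The norms of $y$ and $y-1$ are $-qZ$ and $-Z$, so both functions are units. By Hensel's lemma, the equation has a root $1+O(Z)$ over the inner circle and a root $(1-q)Z(1+O(Z^{-1}))$ over the outer circle. We call the corresponding sheets $j$ and the other ones $i$. The two norms then give the following table.

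| | inner $i$ | inner $j$ | outer $i$ | outer $j$ |
|---|---|---|---|---|
| $y$ | $qZ$ | $1$ | $q$ | $Z$ |
| $y-1$ | $1$ | $Z$ | $1$ | $Z$ |

The inner entries hold up to sign and a factor $1+O(Z)$. The outer entries hold up to sign, a power of $1-q$ and a factor $1+O(Z^{-1})$.

On the $l$-th copy of the annulus let $\psi_k=\chi_{k-1,l}=\chi_{k,l}$. On the double cover let
$$\psi_k=t^{x_{k-1,j}}\;Z^{v_{k-1,i}/m}\;(y-1)^{(v_{k-1,j}-v_{k-1,i})/m}\;\Bigl(\frac{y(y-1)}Z\Bigr)^{\eta}.$$
The exponents of the last three factors lie in $6N$, so the signs disappear. We obtain three properties.

**(U1)** Over the inner circle, $\psi_k=\chi_{k-1}\cdot(1+h)$ with $\nu(h)\ge(m-1)\theta$. Over the outer circle, $\psi_k=\chi_k\cdot(1+h)$ with $\nu(h)\ge c\theta/2$.

**(U2)** There are functions $e_l'$ with $\nu(e_l')\ge-\theta$ on $U_k$ and $\nu(e_l'-\varepsilon_l)>0$ over the inner circle.

**(U3)** There are functions $e_l''$ on $U_k$ with $\nu(e_l'')\ge-(m-1)\theta$ over the inner circle and $\nu(e_l''-\varepsilon_l)>0$ over the outer circle.

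For (U2) and (U3), use characteristic functions if $l\ne i,j$. On the double cover use $e_j'=y$, $e_i'=1-y$, $e_j''=y/((1-q)Z)$ and $e_i''=1-e_j''$, and extend these by zero.

**Proposition 4.4.** *Let $L\ge12$ be rational and $b_1,\dots,b_n\in\{0,t^{\tau_1+L\delta}\}$. Then there are a cover of degree $n$ of the disc $\nu(z)\ge0$ and a meromorphic map $\psi$ from it to $T$ with the following properties.*

1. *Over $\nu(z)\ge\theta_1$ the cover is trivial. On its $l$-th sheet,*
$$\psi=t^{x_{0,l}}\bigl((z+b_l)/t^{\tau_1}\bigr)^{v_{0,l}}\cdot(1+h),$$
*with $h$ regular and $\nu(h)>0$. Over $\nu(z)\le\theta_1$, the map $\psi$ is a morphism to $T$.*
2. *On the $l$-th sheet over $\nu(z)=0$ we have $\operatorname{trop}\psi=x_{s,l}$.*

*Proof.* For $k=0,\dots,s$ we construct a cover $C_k$ of the disc $\nu(z)\ge\theta_{k+1}$ and a map $\psi$ satisfying (1), such that over the boundary circle:

- (A) $\psi=\chi_k\cdot(1+h)$ with $\nu(h)>m_{k+1}\theta_{k+1}$;
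- (B) $\nu\bigl(f_l-(z/t^{\theta_{k+1}})^{m_{k+1}-3}\varepsilon_l\bigr)>0$ for suitable regular functions $f_1,\dots,f_n$ on $C_k$.

For $k=s$, property (A) implies (2).

For $k=0$, take the trivial cover, the map in (1) with $h=0$, and $f_l=\varepsilon_l$. Property (A) holds because $\tau_1\le\delta$, so that $\nu(b_l/z)\ge L\delta-2\tau_1>9\tau_1$ on the boundary.

For $k\ge1$, glue $C_{k-1}$ to $U_k$ along the union $S$ of the $n$ sheets over $\nu(z)=\theta$. We keep the notation of Construction 4.3. The result is $C_k$, and it remains to glue the functions.

*Splitting functions on $S$.* We claim that there are linear maps $g\mapsto g_-\in\mathcal O(C_{k-1})$ and $g\mapsto g_+\in\mathcal O(U_k)$ on $\mathcal O(S)$ with
$$g=g_-+g_+\text{ on }S,\qquad\nu(g_-)\ge\nu(g),\qquad\nu(g_+)\ge\nu(g)-(m-2)\theta.\tag{7}$$
Put $\zeta=z/t^\theta$. The functions $\zeta^r\varepsilon_l$, $r\in\mathbb Z$, form an orthonormal basis of $\mathcal O(S)$. For $r\ge m-3$, assign to $\zeta^r\varepsilon_l$ the function $\zeta^{r-m+3}f_l$ on $C_{k-1}$, which has valuation at least $0$. For $r<m-3$, assign to it the function $\zeta^re_l'$ on $U_k$. Since $-\theta\le\nu(\zeta)\le0$ at all points of $U_k$, this function has valuation at least $-(m-2)\theta$.

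By (B) and (U2), restricting the assigned functions to $S$ defines an operator that differs from the identity by an operator of norm less than $1$. It is therefore an isometric automorphism. Precomposing the assignment with its inverse gives (7).

*Gluing the maps.* By (A) and (U1), each coordinate satisfies $\psi=\psi_k\cdot(1+h)$ on $S$, with $\nu(h)\ge(m-1)\theta$. The map $g\mapsto h(1-g_-)$ is strictly contracting on $\mathcal O(S)$. Its fixed point $g$ has $\nu(g)\ge(m-1)\theta$ and satisfies
$$(1+h)(1-g_-)=1+g_+.$$
So $\psi\cdot(1-g_-)$ and $\psi_k\cdot(1+g_+)$ agree on $S$, and they define the new map $\psi$. By (7), we have $\nu(g_-)>0$ and $\nu(g_+)\ge\theta$. Hence (1) is preserved, and (A) follows from (U1) and (6).

*The new functions $f_l$.* Let $g=(z/t^{\theta_{k+1}})^{4m}e_l''\in\mathcal O(U_k)$. By (6) and (U3),
$$\nu(g|_S)\ge 4m\cdot\theta/2-(m-1)\theta>(m-2)\theta.$$
So $\nu((g|_S)_+)>0$. The functions $(g|_S)_-$ on $C_{k-1}$ and $g-(g|_S)_+$ on $U_k$ agree on $S$. Since $4m=m_{k+1}-3$, they glue to a function satisfying (B). ∎

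**Theorem 4.5.** *Let $\dim T\ge1$. Let $\mathfrak W\ne0$ and $\mathfrak U$ be configurations in $N_{\mathbb Q}$ such that $\mathfrak U$ is a $\sigma$-specialization of $\mathfrak W$ over $\mathbb Q$. Then there is an integral curve $M\subseteq T\times\mathbb G_m$ over $K$ such that the enumerative problem given by the projection to $\mathbb G_m$ and $P=\{1\}$ has the following properties.*

1. *Its tropical intersection product is $\mathfrak W$.*
2. *It has finitely many solutions, and they tropicalize to $\mathfrak U$, with multiplicities.*
3. *Every ray in its tropical solution set has direction in $\sigma$.*

*Here $\mathfrak T$ is identified with $\mathfrak T\times\{0\}$.*

*Proof.* We first work over the completion $\widehat K$. Consider one group, ordered as a column $w$. Let $u'$ be the result of its transfers and its contraction, and let $\varphi$ be the face of its drift. If the $l$-th point is kept, let $u_l$ be its final position. If it is deleted, choose a rational $u_l\ne u_l'$ with $u_l-u_l'$ in the relative interior of $\varphi$.

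Apply Proposition 3.7. Then apply Proposition 4.4, with $b_l=0$ exactly for the deleted points. Since $v_0=a/\delta\in\sigma^n$, the resulting map has the following properties.

- (a) The values of $\operatorname{trop}\psi$ lie in $\Delta+\sigma$, for some rational polytope $\Delta$.
- (b) Each fiber with $\nu(z)=0$ is reduced, and its image under $\operatorname{trop}\psi$ is $w$.
- (c) Each fiber with $\nu(z)=\tau$ finite and above a fixed rational bound is reduced. Its points have tropicalization $x_{0,l}+La_l=u_l$ if $l$ is kept. They have tropicalization $x_{0,l}+(\tau-\tau_1)v_{0,l}$, with $v_{0,l}\ne0$, if $l$ is deleted.

Take the disjoint union of these covers over all groups. Let $n$ now be its degree and $B$ its ring of functions.

*Making the curve algebraic.* Put $z'=1/z$, and choose $c_1,\dots,c_n\in R$ with distinct reductions. The equation
$$\prod_l(y-c_lz')=tz'$$
defines a cover of the disc $\nu(z')\ge0$. It splits over the boundary by Hensel's lemma, and it is integral by Eisenstein's criterion at $z'=0$. Glue it to our cover. By rigid GAGA, the resulting finite flat cover of $\mathbb P^1$ is algebraic. It is integral, because it is so over the second disc. Let $A$ be its coordinate ring over $\mathbb A^1$. Then $A$ is free of rank $n$ over $\widehat K[z]$, and $B=A\otimes_{\widehat K[z]}\widehat K\langle z\rangle$.

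*Making the map algebraic.* Let $Q$ be a power of $\prod_l(z+b_l)$ such that $Qf^{\pm1}\in B$ for every coordinate $f$ of $\psi$. We have $B=A+Q^2B$ by Weierstrass division, and $A$ is dense in $B$. So $Qf=\tilde f+Q^2g$ with $\tilde f\in A$ and $g\in B$ arbitrarily small. Replacing $f$ by
$$\tilde f/Q=f\cdot(1-gQ/f)$$
does not change its valuation at points with $\nu(z)\ge0$ and $Q\ne0$. We also multiply one coordinate by $1+g'$, with a suitable small $g'\in A$, so that $\psi$ separates the $n$ points over $z=1$.

*Descending to $K$.* The algebra $A$ and the map $\psi$ are now given by finitely many coefficients. The integrality of $A$, the separation over $z=1$, and properties (a)–(c) at the points with $\nu(z)\ge0$ and $Q\ne0$ are first-order conditions on these coefficients, with parameters in $K$. The theory of algebraically closed nontrivially valued fields is model complete [Rob56]. Since the conditions have a solution in $\widehat K$, they have one in $K$.

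Let $M$ be the closure of the image of $(\psi,1+z)$. This map is birational onto $M$, because of the separation over $z=1$. Property (b) and Theorem 2.1 give (1). Property (c) gives (2), by the limit argument at the end of the proof of Proposition 4.1. Finally, every $\Gamma$-rational point of $\mathfrak F$ is the tropicalization of a point of $M$ with $\nu(1+z)=0$, and hence with $\nu(z)\ge0$. By (a), all but finitely many of these lie in $\Delta+\sigma$. This gives (3). ∎

Theorems 4.2 and 4.5 together give the announced characterization.

**Corollary 4.6.** *Let $\Gamma=\mathbb Q$ and $\dim T\ge1$. For configurations $\mathfrak W\ne0$ and $\mathfrak U$ in $N_{\mathbb Q}$, the following are equivalent.*

1. *In some torus containing $T$, there is an enumerative problem with finitely many solutions that has tropical intersection product $\mathfrak W$ and tropicalized solutions $\mathfrak U$, and whose tropical solution set is unbounded only in directions of $\sigma$.*
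2. *$\mathfrak U$ is a $\sigma$-specialization of $\mathfrak W$ over $\mathbb Q$.*

## 5 Applications

### 5.1 Bounded Components

**Corollary 5.1.** *Let $\mathfrak C$ be a bounded component of $\mathfrak F$. The configurations $\mathfrak W|_{\mathfrak C}$ and $\mathfrak U|_{\mathfrak C}$ can be ordered as columns $w$ and $u$ such that $u=Dw$, where $D$ is doubly stochastic and*
$$0\le\det D\le\prod_iD_{ii}.\tag{8}$$
*In particular, they have the same barycenter, and $\sum\phi(u_i)\le\sum\phi(w_i)$ for every convex function $\phi$. If equality holds for one strictly convex $\phi$, then the two configurations coincide.*

*Proof.* By Theorem 4.2 and Corollary 3.5, we can take for $D$ a product of transfers. A transfer satisfies (8), because $0\le1-2\lambda\le(1-\lambda)^2$. The inequality passes to products of nonnegative matrices, since $(AB)_{ii}\ge A_{ii}B_{ii}$. A transfer does not increase $\sum\phi$. If it moves a point and $\phi$ is strictly convex, it decreases this sum. ∎

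Inequality (8) is Goodman's inequality from the theory of Markov chains [Goo70]. It shows that our relation is strictly finer than the convex inequalities.

**Example 5.2.** Let $\mathfrak W$ consist of the vertices $w_1,w_2,w_3$ of a rational triangle with barycenter $0$. Let $\mathfrak U$ consist of the points
$$-\tfrac13w_i=\tfrac19w_i+\tfrac49w_j+\tfrac49w_k,\qquad\{i,j,k\}=\{1,2,3\}.$$
All convex inequalities hold. But $D$ is unique up to the order of its rows, and $|\det D|=\frac19>(\frac49)^3$. So this pair never occurs on a bounded component.

On the other hand, $9\mathfrak U$ arises from $9\mathfrak W$ by replacing three groups of nine points by their barycenters. By Corollary 3.5 and Theorem 4.5, this pair does occur. Thus no system of inequalities that is homogeneous in the multiplicities can describe the possible pairs.

**Example 5.3.** The contraction cannot be dropped from Definition 2.2. Start with the same triangle. Apply a transfer with $\lambda=\frac14$ to the points $1,2$, and then one to the points $2,3$. One resulting point lies on the boundary of the triangle, which rules out a single group. None is a vertex, which rules out a group of size one. So the result never occurs on a bounded component, although each of the two steps does.

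Rationality is needed in Theorem 4.5. Suppose that $\mathfrak C$ is bounded, that $\mathfrak W|_{\mathfrak C}=[w_1]+[w_2]$, and that $w_1-w_2$ is not parallel to a rational vector. By the maximum principle, each curve $\mathfrak Y$ in the proof of Theorem 4.2 projects into the segment $[w_1,w_2]$. Its edges have rational directions, so it projects to a point. Hence $\mathfrak U|_{\mathfrak C}=\mathfrak W|_{\mathfrak C}$, and no nontrivial transfer occurs.

### 5.2 Rational Curves in Toric Varieties

Gross [Gro14, §5.2] embeds the spaces of labeled parametrized rational curves in toric varieties into tori. They tropicalize to the tropical moduli spaces, and their evaluation maps extend to torus morphisms. So Theorem 4.2 applies to the Nishinou–Siebert problem and to its relative version, with conditions in arbitrary position. Transfers already occur in small cases.

**Example 5.4.** Consider the parabolas $s\mapsto(s,\,c(s-a)(s-b))$, with labeled points $0,\infty,a,b$ and one marked point. The evaluations at $0$ and $\infty$ are $cab$ and $c$. Require them to be $t^2$ and $1$, and require the marked point to map to $(1,p)$, where $\nu(p)=0$. The solutions are given by
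$$ab=t^2,\qquad a+b=1+t^2-p.$$
For generic $p$, the positions $(\nu(a),\nu(b))$ of the two vertical ends are $(0,2)$ and $(2,0)$. For $p=1+t^2-t^\epsilon$ with rational $0<\epsilon<1$, they are $(\epsilon,2-\epsilon)$ and $(2-\epsilon,\epsilon)$. This is the transfer with $\lambda=\epsilon/2$.

### 5.3 Solution Sets of Positive Dimension

The theorem of Gross also allows $k=\dim M+\dim P-\dim T'$ to be positive. Then $\mathfrak W$ is a $k$-cycle, and Theorem 4.2 constrains the slices of the solution cycle.

**Corollary 5.5.** *Suppose that $M\cap\operatorname{ev}^{-1}P$ has dimension $k$, and let $S$ be its intersection cycle. Let $Y\subseteq T$ be a subvariety of codimension $k$, and let $\mathfrak C$ be a union of components of $\mathfrak F\cap|\operatorname{Trop}Y|$. With $\sigma$ and $F$ as in Theorem 4.2, the configuration $(\operatorname{Trop}S\cdot\operatorname{Trop}Y)|_{\mathfrak C}$ is a $\sigma$-specialization of $(\mathfrak W\cdot\operatorname{Trop}Y)|_{\mathfrak C}$ over $F$.*

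*Proof.* Add the identity of $T$ as an evaluation map, with a generic $R$-integral translate $pY$ as its condition. The new problem has finitely many solutions, and its solution cycle is $S\cdot[pY]$. By Theorem 2.1, applied to the components of $S$, this cycle tropicalizes to $\operatorname{Trop}S\cdot\operatorname{Trop}Y$. The tropical intersection product of the new problem is $\mathfrak W\cdot\operatorname{Trop}Y$. Now apply Theorem 4.2. ∎

## Index of Notation

| Symbol | Meaning | Section |
|---|---|---|
| $\mathfrak U$ | tropicalization of the isolated solutions | 2.1 |
| $\mathfrak W$ | tropical intersection product | 2.1 |
| $\mathfrak F$ | tropical solution set | 2.1 |
| $F$, $\sigma$ | field of parameters, cone of drift directions | 2.2 |
| $V$ | span of the roots $\varepsilon_i-\varepsilon_j$ | 2.2 |
| $E_\alpha(b)$, $\mathcal E$ | inverse transfers, and the closed monoid they generate | 3 |
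| $\beta,x_k,\gamma_k,\eta_k$ | data of a motion | 3.3 |
| $\mathfrak Z$ | tropical curve joining $\mathfrak W$ to $\mathfrak U$ | 4.1 |
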